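\documentclass{amsart}
\usepackage{amssymb}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{\mathbb F}
\DeclareMathOperator{\disc}{disc}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\title{The $5$-local Invariants of the Monic Quintic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give an elementary proof of Hill's description of the ring of invariants of the Gorbounov-Hopkins-Mahowald Hopf algebroid at the prime $5$. We restrict invariants to quintics with a double root and count leading monomials. No spectral sequence or higher cohomology is needed. The argument also shows that three of Hill's twenty-three generators can be omitted.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:Intro}
At the prime $5$, the Gorbounov-Hopkins-Mahowald Hopf algebroid is
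\[
(A,\Gamma)=(\Z_{(5)}[a_1,\dots,a_5],A[r]),\qquad
\eta_R(a_i)=\sum_{j=0}^i\binom{5-j}{i-j}a_jr^{i-j},
\]
with $a_0=1$ and $r$ primitive. It records the effect of the translation $X\mapsto X+r$ on the coefficients of
\[
f(X)=X^5+a_1X^4+a_2X^3+a_3X^2+a_4X+a_5.
\]
Our subject is the ring of invariants
\[
R=H^0(A,\Gamma)=\{F\in A:\eta_R(F)=F\}.
\]
We give $a_i$ \emph{weight} $i$, so the topological degree is $8$ times the weight. One invariant is the discriminant $\Delta=\disc(f)$, of weight $20$. Since $\Z_5$ is flat over $\Z_{(5)}$, everything below also holds over $\Z_5$.

The curves $Y^4=f(X)$ are related to the higher real $K$-theory $EO_4$ \cite{GorMah}, and this led Hill to determine $R$ \cite{Hill}. He passes by descent to a smaller Hopf algebroid and computes all of its cohomology through five Bockstein spectral sequences, using Massey products and the bar complex to find the differentials. The generators of $R$ are then read from the zero line. We know of no other proof of his theorem.

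We work with $R$ directly. Setting $a_4=a_5=0$ restricts an invariant to quintics with a double root, and modulo $5$ this loses only the multiples of $\Delta$. Hill's generators restrict to short polynomials in three variables, in which both their integrality and their leading monomials can be seen. These monomials and $\Delta$ already account for the rank of $R$ in every weight, which forces the classes to generate. The only substantial calculation is the expansion of the twenty formulas that define the generators. The higher cohomology and the Adams-Novikov differentials computed in \cite{Hill} are separate results, which we neither use nor reprove.

The generators, their formulas, and the rational computation are Hill's, and our monomial order is modeled on his Bockstein filtrations. Comparing leading monomials with a Hilbert series is a standard use of subalgebra bases \cite{KapurMadlener, RobbianoSweedler}; see Shank \cite{Shank} for this method in modular invariant theory. Restricting to the discriminant locus and dividing by $\Delta$ imitates the usual treatment of modular forms of level one \cite[Chapter~VII]{Serre}. The proof depends on no result from these sources.

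\subsection{Organization}
In \S\ref{sec:Main}, we find the rational invariants and state the theorem. In \S\ref{sec:Double}, we study the restriction to quintics with a double root, and in \S\ref{sec:H0}, we prove the theorem. The formulas are collected and expanded in \S\ref{sec:Formulas}, which is independent of \S\ref{sec:H0}. In \S\ref{sec:PGL}, we point out another setting in which $R$ occurs.

\section{Rational Invariants and the Main Theorem}\label{sec:Main}

\subsection{Rational Invariants}
Put
\begin{align*}
c_2&=-2a_1^2+5a_2,\\
c_3&=4a_1^3-15a_1a_2+25a_3,\\
c_4&=-3a_1^4+15a_1^2a_2-50a_1a_3+125a_4,\\
c_5&=4a_1^5-25a_1^3a_2+125a_1^2a_3-625a_1a_4+3125a_5.
\end{align*}

\begin{lem}\label{lem:Rational}
The ring $R_\Q=R\otimes\Q$ is the polynomial ring $\Q[c_2,c_3,c_4,c_5]$, and $R=A\cap R_\Q$.
\end{lem}

\begin{proof}
The polynomial
\begin{equation}\label{eqn:Depressed}
f\big(X-\tfrac{a_1}{5}\big)=X^5+\tfrac{c_2}{5}X^3+\tfrac{c_3}{25}X^2+\tfrac{c_4}{125}X+\tfrac{c_5}{3125}
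\end{equation}
is unchanged when $f$ is replaced by a translate, so the $c_i$ are invariant. Every invariant takes the same value on $f$ as on (\ref{eqn:Depressed}), and so is a rational polynomial in the $c_i$. Setting $a_1=0$ shows that the $c_i$ are algebraically independent. The last assertion holds because $\Gamma$ is torsion free.
\end{proof}

\subsection{The Main Theorem}
Table~\ref{Tab:Gen} in \S\ref{sec:Formulas} defines elements $\Delta_i$ and $\Delta_i'$ of $R_\Q$, of weight $i$ and hence of degree $8i$. Let $P$ be the polynomial ring over $\Z_{(5)}$ on the twenty-three symbols
\begin{equation}\label{eqn:Gens}
c_2,\quad c_3,\quad \Delta_i\ \ (4\leq i\leq 22,\ i\neq 20),\quad \Delta_{15}',\quad\Delta_{18}',\quad\Delta.
\end{equation}
The first two rows of the table let us regard $c_4=(25\Delta_4-3c_2^2)/4$ and $c_5=(25\Delta_5-c_2c_3)/2$ as elements of $P$. Let $J\subset P$ be the ideal generated by the equations in the other nineteen rows, with denominators cleared.

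\begin{thm}[Hill]\label{thm:Main}
The classes (\ref{eqn:Gens}) lie in $A$, and
\[
H^0(A,\Gamma)=\Z_{(5)}[c_2,c_3,\Delta_i,\Delta_{15}',\Delta_{18}',\Delta]/(\mathrm{rels}).
\]
Here $(\mathrm{rels})$ is the ideal of relations induced by Table~\ref{Tab:Gen} and the inclusion in $A$. Explicitly, it consists of those $Q\in P$ with $5^nQ\in J$ for some $n\geq0$.
\end{thm}

The proof also gives a basis of $R$ over $\Z_{(5)}[\Delta]$, and it shows that $\Delta_{16}$, $\Delta_{18}$, and $\Delta_{22}$ are not needed as generators.

\section{Reduction to Quintics with a Double Root}\label{sec:Double}
Over any coefficient ring, let $\rho$ be the substitution
\[
\rho\colon(a_1,a_2,a_3,a_4,a_5)\mapsto(x,y,z,0,0).
\]
Thus $\rho F$ is the value of $F$ on $X^2(X^3+xX^2+yX+z)$, and $\rho\Delta=0$.

\begin{lem}\label{lem:Divide}
If $F\in\F_5[a_1,\dots,a_5]$ is invariant and $\rho F=0$, then $F=\Delta G$ for an invariant $G\in\F_5[a_1,\dots,a_5]$.
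\end{lem}

\begin{proof}
Write $f=\prod(X-t_i)$ and view $F$ as a symmetric polynomial in the $t_i$. By invariance,
\[
F(t_1,t_1,t_3,t_4,t_5)=F(0,0,t_3-t_1,t_4-t_1,t_5-t_1)=0.
\]
Hence $F$ is divisible by $V=\prod_{i<j}(t_i-t_j)$. The quotient changes sign under transpositions, so it is again divisible by $V$. Now $V^2=\Delta$, and $F/\Delta$ is symmetric and invariant.
\end{proof}

This gives a test for integrality in the range of weights we need. We will use the quintic $f_0=X^5+X^4+1$, whose discriminant $5^5+4^4$ is prime to $5$.

\begin{lem}\label{lem:Integral}
Let $F\in R_\Q$ be homogeneous of weight $n\leq22$, with $\rho F\in\Z_{(5)}[x,y,z]$. If $n\geq20$, assume also that $F(f_0)\in\Z_{(5)}$. Then $F\in R$.
\end{lem}

\begin{proof}
If not, then $5^eF\in A\setminus5A$ for some $e\geq1$. Its reduction modulo $5$ is a nonzero invariant killed by $\rho$, so it equals $\Delta G$ for a nonzero invariant $G$ of weight $n-20$. In particular $n\geq 20$, and $G$ has weight at most $2$. Modulo $5$, the element $a_1$ is invariant and $a_2$ is not, so $G$ is a nonzero scalar multiple of $a_1^{n-20}$. Therefore $5^eF(f_0)$ is a unit of $\Z_{(5)}$, contrary to the assumption on $F(f_0)$.
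\end{proof}

\section{Computation of $H^0(A,\Gamma)$}\label{sec:H0}

\subsection{Integrality}
The restrictions of the classes $\Delta_i$ and $\Delta_i'$ are listed in Table~\ref{Tab:Res}, and all have integer coefficients. The values $\Delta_{21}(f_0)$ and $\Delta_{22}(f_0)$ are also integers (Proposition~\ref{prop:Table}). By Lemma~\ref{lem:Integral}, all of the classes (\ref{eqn:Gens}) lie in $R$. Let $S\subset R$ be the $\Z_{(5)}$-subalgebra generated by those other than $\Delta_{16}$, $\Delta_{18}$, and $\Delta_{22}$. We will show that $S=R$.

\subsection{Leading Monomials}
Give $x,y,z$ the weights $1,2,3$. Among monomials of equal weight, we put those with the smaller exponent of $x$ first, and we break ties by putting the smaller exponent of $y$ first. If $F\in R$ is homogeneous and $\rho F\not\equiv0\pmod5$, the \emph{leading monomial} of $F$ is the first monomial of $\rho F$ whose coefficient is prime to $5$. The leading monomial of a product is the product of the leading monomials.

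Let $\Sigma$ be the set of all monomials in $x,y,z$ except
\begin{equation}\label{eqn:Omitted}
x,\qquad x^ey,\qquad x^ez^2,\qquad x^ey^iz,\qquad x^ey^iz^3\qquad(e,i\geq0).
\end{equation}

\begin{prop}\label{prop:Leading}
Every $m\in\Sigma$ is the leading monomial of a homogeneous element $F_m\in S$.
\end{prop}

\begin{proof}
We use three decomposable elements of $S$. By Table~\ref{Tab:Res}, their restrictions modulo $x^2$ are
\begin{align*}
E_{16}&=\Delta_4\Delta_{12}-18\Delta_8^2&&\mapsto\ -432xz^5-54xy^3z^3,\\
E_{18}&=\Delta_4\Delta_{14}-9\Delta_8\Delta_{10}&&\mapsto\ 18xyz^5+6xy^4z^3,\\
E_{22}&=\Delta_{10}\Delta_{12}-2\Delta_8\Delta_{14}&&\mapsto\ 324xz^7+48xy^3z^5.
\end{align*}
The classes $c_2$ and $c_3$ have leading monomials $x^2$ and $x^3$. In each column below, the two classes have leading monomials $u$ and $xu$, as one reads from the same table.
\[
\renewcommand{\arraystretch}{1.25}
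\begin{array}{c|cccccccccc}
u&y^2&y^3&yz^2&y^2z^2&z^4&yz^4&z^5&yz^5&z^6&z^7\\ \hline
u&\Delta_4&\Delta_6&\Delta_8&\Delta_{10}&\Delta_{12}&\Delta_{14}&\Delta_{15}&\Delta_{17}&\Delta_{18}'&\Delta_{21}\\
xu&\Delta_5&\Delta_7&\Delta_9&\Delta_{11}&\Delta_{13}&\Delta_{15}'&E_{16}&E_{18}&\Delta_{19}&E_{22}
\end{array}
\]

Products of the ten monomials $u$ give $z^j$ for all $j\geq4$. They also give $yz^j$ for all $j\geq4$, since $yz^j=yz^2\cdot z^{j-2}$ for $j\geq6$. Multiplying these and the first four columns by powers of $y^2$, we obtain every $y^iz^j\neq1$ in $\Sigma$. To obtain $x^ey^iz^j$, replace one factor $u$ by $xu$ if $e$ is odd, and multiply by a power of $x^2$. The remaining members of $\Sigma$ are the $x^e$ with $e\neq1$, which are products of $x^2$ and $x^3$.
\end{proof}

\subsection{The Count}

\begin{lem}\label{lem:Count}
In each weight, the number of elements $F_m\Delta^k$ with $m\in\Sigma$ and $k\geq0$ is the dimension of $R_\Q$.
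\end{lem}

\begin{proof}
Counted by weight, the monomials (\ref{eqn:Omitted}) have generating function
\[
\frac{t+t^6}{1-t}+\frac{t^3+t^9}{(1-t)(1-t^2)}=\frac{t+t^2+t^3+t^6+t^7+t^{11}}{(1-t^2)(1-t^3)}.
\]
The exponents $1,2,3,6,7,11$ are exactly the nonnegative integers not of the form $4i+5j$ with $i,j\geq0$. Every other nonnegative integer has a unique such expression with $i\leq4$. Subtracting from the generating function of all monomials, we find that $\Sigma$ has generating function
\[
\frac{1}{(1-t^2)(1-t^3)}\sum_{i=0}^4\sum_{j\geq0}t^{4i+5j}=\frac{1-t^{20}}{(1-t^2)(1-t^3)(1-t^4)(1-t^5)}.
\]
Including the powers of $\Delta$ divides this by $1-t^{20}$. The result is the Hilbert series of $\Q[c_2,c_3,c_4,c_5]$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:Main}]
The elements $F_m\Delta^k$ are linearly independent in $A/5$. Indeed, $A/5$ is a domain in which $\Delta\neq0$, so we may divide a nontrivial homogeneous relation by the lowest power of $\Delta$ occurring in it. Applying $\rho$ then gives a nontrivial relation modulo $5$ among the $\rho F_m$. This is impossible, since their leading monomials are distinct.

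It follows that the $F_m\Delta^k$ are independent over $\Q$, and by Lemma~\ref{lem:Count} they are a basis of $R_\Q$. Expand an element of $R$ in this basis. If some coefficient were not in $\Z_{(5)}$, then multiplying by the least power of $5$ that puts all of them in $\Z_{(5)}$ would give a nontrivial relation in $A/5$. Hence
\[
R=\bigoplus_{m\in\Sigma}\Z_{(5)}[\Delta]\,F_m=S,
\]
and $P\to R$ is surjective.

After $5$ is inverted, each of the nineteen generators of $J$ expresses one symbol in terms of earlier ones. So $(P/J)\otimes\Q$ is the polynomial ring on $c_2,c_3,\Delta_4,\Delta_5$, or equivalently on $c_2,c_3,c_4,c_5$, and it maps isomorphically to $R_\Q$. As $R$ is torsion free, the kernel of $P/J\to R$ is exactly the $5$-power torsion.
\end{proof}

\section{Formulas for the Classes $\Delta_i$}\label{sec:Formulas}
Table~\ref{Tab:Gen} reproduces the definitions in \cite[Table~1]{Hill}, except that we leave the discriminant unexpanded. In Table~\ref{Tab:Res}, the terms of each polynomial appear in the order of \S\ref{sec:H0}.

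\begin{table}[ht]
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{ll}
$\Delta_4$ & $\tfrac1{25}(4c_4+3c_2^2)$\\
$\Delta_5$ & $\tfrac1{25}(2c_5+c_2c_3)$\\
$\Delta_6$ & $\tfrac1{125}(2c_3^2-4c_2c_4+c_2^3)$\\
$\Delta_7$ & $\tfrac15(c_3\Delta_4-2c_2\Delta_5)$\\
$\Delta_8$ & $\tfrac1{5^5}(-3c_2c_3^2+9c_2^2c_4-4c_4^2+3c_3c_5)$\\
$\Delta_9$ & $\tfrac1{5^5}(-9c_3^3+32c_2c_3c_4-9c_2^2c_5+4c_4c_5)$\\
$\Delta_{10}$ & $\tfrac1{200}(2\Delta_5^2+c_2\Delta_4^2-15\Delta_4\Delta_6)$\\
$\Delta_{11}$ & $\tfrac1{10}(3\Delta_5\Delta_6-\Delta_4\Delta_7)$\\
$\Delta_{12}$ & $\tfrac1{5^8}(54c_3^4-279c_2c_3^2c_4+216c_2^2c_4^2-224c_4^3$\\
 & $\qquad{}+81c_2^2c_3c_5+144c_3c_4c_5-27c_2c_5^2)$\\
$\Delta_{13}$ & $\tfrac1{15}(\Delta_4\Delta_9-4\Delta_5\Delta_8)$\\
$\Delta_{14}$ & $\tfrac1{50}(4c_4\Delta_{10}-6c_3\Delta_{11}+30\Delta_6\Delta_8-15\Delta_4\Delta_{10}+15c_2\Delta_{12})$\\
$\Delta_{15}'$ & $\tfrac15(\Delta_5\Delta_{10}-2\Delta_4\Delta_{11})$\\
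$\Delta_{15}$ & $\tfrac1{25}(2\Delta_6\Delta_9-\Delta_7\Delta_8+5\Delta_{15}'-15c_2\Delta_{13})$\\
$\Delta_{16}$ & $\tfrac1{25}(-4\Delta_5\Delta_{11}-c_2\Delta_4\Delta_{10}+15\Delta_6\Delta_{10}-15c_2\Delta_{14})$\\
$\Delta_{17}$ & $\tfrac1{25}(-3c_3\Delta_{14}-2c_2\Delta_{15}'+20\Delta_8\Delta_9)$\\
$\Delta_{18}$ & $\tfrac15(2\Delta_5\Delta_{13}-\Delta_4^2\Delta_{10}+2\Delta_4\Delta_6\Delta_8)$\\
$\Delta_{18}'$ & $\tfrac1{25}(2\Delta_9^2+16c_2\Delta_8^2-95\Delta_8\Delta_{10})$\\
$\Delta_{19}$ & $\tfrac15(8\Delta_8\Delta_{11}-\Delta_9\Delta_{10})$\\
$\Delta_{21}$ & $\tfrac1{25}(2c_3\Delta_{18}'+12c_2\Delta_{19}-30\Delta_{10}\Delta_{11}+15\Delta_9\Delta_{12})$\\
$\Delta_{22}$ & $\tfrac1{25}(c_3\Delta_{19}+c_4\Delta_{18}'+10\Delta_9\Delta_{13}-5\Delta_{11}^2)$\\
$\Delta$ & $\disc\big(X^5+\tfrac{c_2}{5}X^3+\tfrac{c_3}{25}X^2+\tfrac{c_4}{125}X+\tfrac{c_5}{3125}\big)$
\end{tabular}
\medskip
\caption{Hill's Generators}\label{Tab:Gen}
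\end{table}

\begin{table}[ht]
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{ll}
$c_2$ & $5y-2x^2$\\
$c_3$ & $25z-15xy+4x^3$\\
$c_4$ & $-50xz+15x^2y-3x^4$\\
$c_5$ & $125x^2z-25x^3y+4x^5$\\ \hline
$\Delta_4$ & $3y^2-8xz$\\
$\Delta_5$ & $5yz-3xy^2+8x^2z$\\
$\Delta_6$ & $10z^2+y^3-4xyz$\\
$\Delta_7$ & $5y^2z-40xz^2-3xy^3+12x^2yz$\\
$\Delta_8$ & $z^2(-3y+x^2)$\\
$\Delta_9$ & $z^2(-45z+17xy-4x^3)$\\
$\Delta_{10}$ & $z^2(-2y^2+6xz)$\\
$\Delta_{11}$ & $z^2(15yz+xy^2-8x^2z)$\\
$\Delta_{12}$ & $z^3(54z-18xy+4x^3)$\\
$\Delta_{13}$ & $z^2(-5y^2z+24xz^2+xy^3-4x^2yz)$\\
$\Delta_{14}$ & $z^3(18yz+2xy^2-12x^2z)$\\
$\Delta_{15}'$ & $z^3(-20y^3+54xyz+6x^2y^2-16x^3z)$\\
$\Delta_{15}$ & $z^2(-36z^3+8y^3z-38xyz^2-2xy^4+3x^2y^2z+24x^3z^2+x^3y^3-4x^4yz)$\\
$\Delta_{16}$ & $z^3(-78y^2z+36xz^2+2xy^3+40x^2yz-8x^4z)$\\
$\Delta_{17}$ & $2yz^3(27z^2+4y^3-18xyz-x^2y^2+4x^3z)$\\
$\Delta_{18}$ & $z^3(-46y^3z+144xyz^2+2xy^4+4x^2y^2z-32x^3z^2)$\\
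$\Delta_{18}'$ & $6z^4(27z^2+y^3-9xyz+x^3z)$\\
$\Delta_{19}$ & $z^4(-90y^2z+54xz^2+2xy^3+42x^2yz-8x^4z)$\\
$\Delta_{21}$ & $-42z^5(27z^2+4y^3-18xyz-x^2y^2+4x^3z)$\\
$\Delta_{22}$ & $z^4(-45y^2z^2-702xz^3-14xy^3z+498x^2yz^2+9x^2y^4$\\
 & $\qquad{}-88x^3y^2z-82x^4z^2-2x^4y^3+28x^5yz-2x^7z)$
\end{tabular}
\medskip
\caption{Values on $X^2(X^3+xX^2+yX+z)$}\label{Tab:Res}
\end{table}

\begin{prop}\label{prop:Table}
The images of these classes under $\rho$ are as listed in Table~\ref{Tab:Res}. Moreover, $\Delta_{21}(f_0)=-53760$ and $\Delta_{22}(f_0)=19740$.
\end{prop}

\begin{proof}
The first four rows are the definitions of the $c_i$. Since $\rho$ is a ring map, each later row is found by substituting earlier rows into the formula of Table~\ref{Tab:Gen} and multiplying out. For example, with $D=\rho\Delta_4$ we have $\rho\Delta_5=5yz-xD$, so
\begin{align*}
200\,\rho\Delta_{10}&=2(5yz-xD)^2+(5y-2x^2)D^2-15D\,\rho\Delta_6\\
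&=50y^2z^2-150z^2D=200z^2(-2y^2+6xz).
\end{align*}

The rows $\Delta_8$, $\Delta_9$, and $\Delta_{12}$ are easiest in other coordinates. By homogeneity we may set $x=1$. With $v=5y-1$ and $w=25z$, we have
\[
\rho(c_2,c_3,c_4,c_5)=(v-1,\ w-3v+1,\ 3v-2w,\ 5w-5v-1),
\]
and the three numerators in Table~\ref{Tab:Gen} expand to
\[
w^2(2-3v),\qquad w^2(17v-9w-3),\qquad w^3(54w-90v+10).
\]
Dividing by $5^5$, $5^5$, and $5^8$ gives the stated entries. From $\Delta_{13}$ onward, one can first remove a factor $z^2$ from every term, and from $\Delta_{18}'$ onward a factor $z^4$.

At $f_0$ we have $(c_2,c_3,c_4,c_5)=(-2,4,-3,3129)$, and Table~\ref{Tab:Gen} gives in turn
\begin{gather*}
(\Delta_4,\dots,\Delta_{13})=(0,\ 250,\ 0,\ 200,\ 12,\ -48,\ 625,\ 0,\ 1350,\ -800),\\
(\Delta_{18}',\Delta_{19},\Delta_{21},\Delta_{22})=(-28500,\ 6000,\ -53760,\ 19740).\qedhere
\end{gather*}
\end{proof}

\section{Relationship with $PGL_5$}\label{sec:PGL}
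A polynomial in the roots $t_i$ is invariant under translation exactly when it is a polynomial in their differences. Thus $R=\Z_{(5)}[t_i-t_j]^{S_5}$ is the $5$-localization of the ring of Weyl group invariants of $PGL_5$. Vistoli describes the cohomology and Chow rings of $BPGL_p$, for odd primes $p$, in terms of the corresponding ring of invariants \cite{Vistoli}. For $PGL_n$ in general, this ring is studied as the kernel of a derivation in \cite{CrowleyGu}, and it is computed through weight $6$ in \cite{FZZZ}. For $n=5$, the argument of \S\ref{sec:H0} gives twenty $5$-local generators and a basis in every weight.

\begin{thebibliography}{9}

\bibitem{CrowleyGu}
D.~Crowley and X.~Gu, \emph{On $H^*(BPU_n;\Z)$ and Weyl group invariants}, arXiv:2103.03523.

\bibitem{FZZZ}
F.~Fan, J.~Zha, Z.~Zhang, and L.~Zhong, \emph{Cohomology of $BPU_n$ and rings of invariants of Weyl groups}, arXiv:2407.16297.

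\bibitem{GorMah}
V.~Gorbounov and M.~Mahowald, \emph{Formal completion of the Jacobians of plane curves and higher real $K$-theories}, J. Pure Appl. Algebra \textbf{145} (2000), 293--308.

\bibitem{Hill}
M.~A. Hill, \emph{The $5$-local homotopy of $eo_4$}, Algebr. Geom. Topol. \textbf{8} (2008), 1741--1761; arXiv:0809.0502.

\bibitem{KapurMadlener}
D.~Kapur and K.~Madlener, \emph{A completion procedure for computing a canonical basis for a $k$-subalgebra}, Computers and Mathematics, Springer, 1989, pp.~1--11.

\bibitem{RobbianoSweedler}
L.~Robbiano and M.~Sweedler, \emph{Subalgebra bases}, Commutative Algebra (Salvador, 1988), Lecture Notes in Math., vol.~1430, Springer, 1990, pp.~61--87.

\bibitem{Serre}
J.-P. Serre, \emph{A course in arithmetic}, Graduate Texts in Math., vol.~7, Springer, 1973.

\bibitem{Shank}
R.~J. Shank, \emph{S.A.G.B.I. bases for rings of formal modular seminvariants}, Comment. Math. Helv. \textbf{73} (1998), 548--565.

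\bibitem{Vistoli}
A.~Vistoli, \emph{On the cohomology and the Chow ring of the classifying space of $PGL_p$}, J. Reine Angew. Math. \textbf{610} (2007), 181--227.

\end{thebibliography}

\end{document}
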